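\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Sign}{Sign}

\begin{document}

\title[Rational Witt classes of pretzel knots]{A short computation of the rational Witt classes of pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jabuka determined the rational Witt classes of all pretzel knots by finding their Seifert matrices and applying the Gram--Schmidt process. We give a short elementary proof of his formulae, including those for the determinants. Every pretzel knot has a Seifert surface built on a plane graph that is either a bundle of parallel edges or a cycle of such bundles. The symmetrized Seifert form is diagonal in the edge coordinates, and all three formulae follow from one computation on a hyperplane. The proof uses no Seifert matrices, no non-orientable surfaces and no four-dimensional topology.
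\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Levine's work on algebraic concordance \cite{levine1,levine2} attaches to each knot $K\subset S^3$ an element $\varphi(K)$ of the Witt ring $W(\Q)$. This \emph{rational Witt class} is a concordance invariant which refines the signature. Jabuka \cite{jabuka1} computed it for all pretzel knots. His proof finds three families of Seifert matrices entry by entry and orthogonalizes their symmetrizations by induction. Further arguments are needed whenever this process meets a vector of square zero.

A second route goes through the form that Gordon and Litherland \cite{GL} associate to a possibly non-orientable spanning surface. Modulo multiples of $\wt{1}$ this form represents $\varphi(K)$, as shown in \cite{jabuka3} using the stable equivalence of spanning surfaces. Livingston \cite[Theorem 1]{livingston} recently gave the exact statement, with a correction by half the normal Euler number. His proof uses branched covers of the $4$-ball, the $G$-signature theorem and oriented bordism. Granting that theorem, one can obtain Jabuka's formulae from the standard spanning surface of a pretzel knot, by computing its Euler number and doing the algebra of section \ref{witt} below.

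The proof given here keeps that small amount of algebra but needs neither the invariance theorem nor the Euler number. It works directly from the definition of $\varphi$, on Seifert surfaces chosen so that the form splits at sight. Finding these surfaces takes one application of the braid relation.

The individual ingredients are classical. The description of the form of a checkerboard surface by flows on a graph (lemma \ref{flows}) goes back to \cite{GL}; see also Greene \cite[Section 5]{greene}. The tangle identity \eqref{braid} is an instance of Conway's calculus of rational tangles \cite{conway}, and rewriting such tangles to exhibit a Seifert surface is a familiar device, used for example in \cite{HM}. The vector $u$ in section \ref{witt} is the unit current through resistors connected in parallel. We prove each of these ingredients in the form we need.

\subsection{Statement of results}\label{results}
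For nonzero integers $p_1,\dots,p_n$, the pretzel link $P(p_1,\dots,p_n)$ consists of $n$ vertical two-stranded columns joined cyclically, the $i$-th having $p_i$ half-twists. Right-handed half-twists count as positive. As in \cite{jabuka1} we take $n\ge3$. Up to a cyclic permutation of the columns, the pretzel knots fall into three categories:
\begin{itemize}
\item[(i)] $n$ and $p_1,\dots,p_{n-1}$ are odd, and $p_n$ is even;
\item[(ii)] $n$ and $p_n$ are even, and $p_1,\dots,p_{n-1}$ are odd;
\item[(iii)] $n$ and $p_1,\dots,p_n$ are odd.
\end{itemize}

The elements of $W(\Q)$ are non-degenerate symmetric bilinear forms over $\Q$, taken modulo metabolic forms and added by orthogonal sum $\oplus$. For $a\in\Q-\{0\}$, let $\wt a$ be the class of the form $axy$ on $\Q$. We set $\wt0=0\in W(\Q)$.

If $\Sigma$ is a connected Seifert surface of a link, and $x^\pm$ denote the two normal push-offs of a cycle $x$ on $\Sigma$, then the \emph{symmetrized linking form} on $H_1(\Sigma;\Q)$ is
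$$\wt{x,y}=\lk(x,y^+)+\lk(y,x^+)=\lk(x,\,y^++y^-).$$
Its Gram determinant in a basis of $H_1(\Sigma;\Z)$, taken up to sign, is the determinant of the link. For a knot $K$, its Witt class is $\varphi(K)$. Neither depends on the choice of $\Sigma$.

For $1\le k\le n$ put
$$h_k=\frac1{p_1}+\dots+\frac1{p_k},\qquad
D_k=p_1\cdots p_k\,h_k=\sum_{i=1}^k p_1\cdots\hat p_i\cdots p_k,$$
where the hat marks an omitted factor. In each category $D_n$ is odd, so $h_n\neq0$. For a nonzero integer $p$ put
$$T(p)=\bigoplus_{k=1}^{|p|-1}\wt{-\Sign(p)\cdot k(k+1)}.$$
The following are theorems 1.1--1.3 of \cite{jabuka1}.

\begin{theorem}\label{main1}
For $K=P(p_1,\dots,p_n)$ in category $(i)$,
$$\varphi(K)=\bigoplus_{i=1}^{n-1}T(p_i)\oplus\wt{-p_1\cdots p_{n-1}D_{n-1}}\oplus\wt{D_{n-1}D_n}.$$
The determinants of $K$ and of the link $P(p_1,\dots,p_{n-1})$ are $D_n$ and $D_{n-1}$.
\end{theorem}

\begin{theorem}\label{main2}
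For $K=P(p_1,\dots,p_n)$ in category $(ii)$,
$$\varphi(K)=\bigoplus_{i=1}^{n}T(p_i)\oplus\wt{-p_1\cdots p_nD_n}.$$
The determinant of $K$ is $D_n$.
\end{theorem}

\begin{theorem}\label{main3}
For $K=P(p_1,\dots,p_n)$ in category $(iii)$,
$$\varphi(K)=\wt{D_1D_2}\oplus\wt{D_2D_3}\oplus\dots\oplus\wt{D_{n-1}D_n}.$$
The determinant of $K$ is $D_n$.
\end{theorem}

\begin{remark}
The number called $\sigma_k$ in \cite{jabuka1} is our $D_{k+1}$. In the arXiv version of that paper, the sums defining the determinants are misprinted as products. The numbers $D_k$ with $k<n$ may vanish, and the theorems include these cases through the convention $\wt0=0$, as they do in \cite{jabuka1}.
\end{remark}

\subsection{Applications and examples}
The proof also gives one formula for all three categories.

\begin{corollary}\label{uniform}
Let $K=P(p_1,\dots,p_n)$, and let $w$ equal $p_1+\dots+p_{n-1}$, $p_1+\dots+p_n$ or $0$ in category $(i)$, $(ii)$ or $(iii)$ respectively. Then
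$$\varphi(K)=\wt{p_1}\oplus\dots\oplus\wt{p_n}\oplus\wt{-h_n}\oplus w\wt{-1}.$$
In particular, the signature of $K$ is $\sum_i\Sign(p_i)-\Sign(h_n)-w$.
\end{corollary}

Special cases of this expression for $\varphi(K)$ occur in \cite{jabuka2}. Signatures of pretzel links were studied earlier by Shinohara \cite{shinohara}, using Goeritz matrices.

\begin{example}
For $K=P(5,-3,8)$ we have $h_3=-1/120$ and $w=2$, so
$$\varphi(K)=\wt5\oplus\wt{-3}\oplus\wt2\oplus\wt{30}\oplus2\wt{-1}.$$
Relation \eqref{relation} below gives $\wt5\oplus\wt{-3}=\wt2\oplus\wt{-30}$ and $2\wt2=2\wt1$. Hence $\varphi(K)=0$, in agreement with \cite{jabuka1}.
\end{example}

\subsection{Organization}
Section \ref{witt} computes the Witt class of a hyperplane in a diagonal form. Section \ref{linking} describes the Seifert surfaces and their linking forms. Section \ref{diagonalizing} deduces the three theorems and the corollary.

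\section{The Witt ring over $\Q$}\label{witt}

In $W(\Q)$ we have $\wt{ab^2}=\wt a$ for $b\ne0$, and $\wt a\oplus\wt{-a}=0$. We also use Witt's relation (see \cite{lam})
\begin{equation}\label{relation}
\wt a\oplus\wt b=\wt{a+b}\oplus\wt{ab(a+b)}.
\end{equation}
With our convention it holds for \emph{all} $a,b\in\Q$, which is why vanishing partial sums will need no separate treatment. Indeed, if $ab(a+b)\ne0$, write the left side in the orthogonal basis $(1,1)$, $(b,-a)$. If $ab=0$, both sides are $\wt{a+b}$. If $a+b=0$, both sides are zero.

Let $\bt=(t_1,\dots,t_m)$ be a tuple of nonzero integers, $m\geq1$. Put
$$c_k=\frac1{t_1}+\dots+\frac1{t_k},\qquad c=c(\bt)=c_m,$$
and assume $c\ne0$. Give $\Q^m$ the form $\wt{x,y}=\sum t_jx_jy_j$, and let $U(\bt)$ be the kernel of $f(x)=x_1+\dots+x_m$, with the restricted form. Write $\det U(\bt)$ for its Gram determinant in a basis of the lattice $U(\bt)\cap\Z^m$. The vector
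$$u=u(\bt)=\frac1c\Bigl(\frac1{t_1},\dots,\frac1{t_m}\Bigr)$$
satisfies $\wt{u,x}=f(x)/c$ for all $x$. Thus
\begin{equation}\label{current}
f(u)=1,\qquad u\perp U(\bt),\qquad\wt{u,u}=1/c.
\end{equation}

\begin{lemma}\label{hyperplane}
We have $\det U(\bt)=t_1\cdots t_m\,c\ne0$, and in $W(\Q)$
$$U(\bt)=\wt{t_1}\oplus\dots\oplus\wt{t_m}\oplus\wt{-c}
=\bigoplus_{k=1}^{m-1}\wt{t_{k+1}c_kc_{k+1}}.$$
\end{lemma}

\begin{proof}
A basis of $U(\bt)\cap\Z^m$ together with $(1,0,\dots,0)$ is a basis of $\Z^m$, so its Gram determinant is $t_1\cdots t_m$. The last vector differs from $u$ by an element of $U(\bt)$, so replacing it by $u$ preserves this determinant. By \eqref{current}, $t_1\cdots t_m=\det U(\bt)/c$.

The orthogonal splitting $\Q^m=U(\bt)\oplus\Q u$ gives the first equality of Witt classes. For the second, apply \eqref{relation} to $a=c_k$ and $b=1/t_{k+1}$:
$$\wt{c_k}\oplus\wt{t_{k+1}}=\wt{c_{k+1}}\oplus\wt{t_{k+1}c_kc_{k+1}}.$$
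Now sum over $k=1,\dots,m-1$, cancel, and use $\wt{c_1}=\wt{t_1}$.
\end{proof}

\section{The linking forms}\label{linking}

Let $G$ be a connected bipartite graph in the plane $\R^2\times\{0\}\subset\R^3$, with an odd integer weight $t_e$ on each edge $e$. Form a surface $\Sigma(G)$ from a flat disk at each vertex and a band with core $e$ and $t_e$ half-twists for each edge. This surface is orientable: let the normal point up on one class of vertices and down on the other. It deformation retracts to $G$. After orienting the edges, we may therefore identify its first homology with the group of cycles $x=\sum x_ee$ of $G$.

\begin{lemma}\label{flows}
The symmetrized linking form of $\Sigma(G)$ is $\wt{x,y}=\sum_e t_ex_ey_e$.
\end{lemma}

\begin{proof}
Take the push-offs at a small distance $\varepsilon$, and let $\uparrow$ and $\downarrow$ denote translation by $(0,0,\pm\varepsilon)$. Where the surface is flat, the two push-offs are the two translates in some order. Hence
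$$z_e=e^++e^--e^\uparrow-e^\downarrow$$
is a cycle on a thin cylinder around the twisted part of the edge $e$. Each of $e^+$ and $e^-$ turns through the angle $\pi t_e$ about $e$, while $e^\uparrow$ and $e^\downarrow$ do not turn. So $z_e$ is homologous on this cylinder to $t_e$ right-handed meridians of $e$, and $\lk(x,z_e)=t_ex_e$. The cycles $y^\uparrow$ and $y^\downarrow$ are each separated from $x$ by a plane, and do not link it. Therefore
\[
\lk(x,y^++y^-)=\sum_e y_e\lk(x,z_e)=\sum_e t_ex_ey_e.\qedhere
\]
\end{proof}

A \emph{bundle} $\bt=(t_1,\dots,t_m)$ is a pair of vertices joined by $m$ parallel edges of weights $t_1,\dots,t_m$. For even $r\ge2$, the \emph{necklace} $N(\bt^1,\dots,\bt^r)$ is the plane graph with vertices $v_i$, $i\in\Z/r$, arranged in a circle, and with the bundle $\bt^i$ running from $v_i$ to $v_{i+1}$. Both kinds of graph are bipartite. For $p\ne0$, let $\bs(p)$ be the bundle of $|p|$ edges, each of weight $-\Sign(p)$.

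\subsection{The case of $n$ and $p_1,\dots,p_n$ odd}\label{case3}
Regard each column as the two sides of a twisted band which joins a disk above the columns to a disk below them. This shows that $K$ bounds $\Sigma(G)$, where $G$ is the bundle $(p_1,\dots,p_n)$.

\subsection{The case of $n$ even}\label{case2}
Draw the diagram on a sphere with the columns placed around the equator, and take as disks the $n$ regions between consecutive columns. Each crossing gives a horizontal half-twisted band joining the disks on its two sides. A crossing that is a right-handed half-twist along the vertical axis is a left-handed one along the horizontal axis, and vice versa. The $i$-th column thus becomes the bundle $\bs(p_i)$, and $P(p_1,\dots,p_n)$ bounds the surface of
\begin{equation}\label{necklace2}
N\bigl(\bs(p_1),\dots,\bs(p_n)\bigr).
\end{equation}
This holds for every pretzel link with an even number of columns, including two columns.

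\subsection{The case of $n$ odd and $p_n$ even}\label{case1}
The construction of section \ref{case2} would now give an odd number of disks. We create one more by redrawing the last column.

For a tangle $X$ with four ends, let $AX$ be obtained by adding a right-handed half-twist to its two lower ends. Let $BX$ be obtained by doing the same to its two right ends. In each case handedness refers to the axis along which the two strands run. Then $A$ and $B$ are the standard generators of the braid group on the three ends SW, SE, NE. So $ABA=BAB$, and consequently $A^p=B^{-1}A^{-1}B^pAB$ for every integer $p$.

Let $V$ be the tangle of two vertical arcs and $H$ the tangle of two horizontal arcs. Removing a kink gives $BV=V$. Reading a single crossing along its two axes gives $AV=B^{-1}H$. A column with $p$ half-twists is therefore isotopic, with its ends fixed, to
\begin{equation}\label{braid}
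A^pV=B^{-1}A^{-1}B^pAB\,V=B^{-1}A^{-1}B^{p-1}H.
\end{equation}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[thick,scale=0.88]
\draw (-4.2,0.5) rectangle (-3.2,1.5);
\node at (-3.7,1) {$p$};
\draw (-4,1.5)--(-4,2) (-3.4,1.5)--(-3.4,2) (-4,0.5)--(-4,0) (-3.4,0.5)--(-3.4,0);
\node at (-2,1) {$=$};
\draw (0,1.2) rectangle (1.4,2);
\node at (0.7,1.6) {$p-1$};
\draw (-0.8,1.85)--(0,1.85);
\draw[rounded corners] (1.4,1.35)--(1.7,1.35)--(1.7,0.95)--(1.1,0.95)--(0.3,0.15)--(-0.8,0.15);
\draw[rounded corners] (1.4,1.85)--(2.2,1.85)--(3.4,0.15)--(3.9,0.15);
\fill[white] (0.7,0.55) circle (0.15);
\fill[white] (2.8,1) circle (0.15);
\draw[rounded corners] (0,1.35)--(-0.3,1.35)--(-0.3,0.95)--(0.3,0.95)--(1.1,0.15)--(2.2,0.15)--(3.4,1.85)--(3.9,1.85);
\draw (5.7,1) to[bend left=50] node[above]{$p-1$} (7.3,1);
\draw (5.7,1) to[bend right=50] node[below]{$1$} (7.3,1);
\draw (7.3,1) -- node[above]{$-1$} (8.7,1);
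\foreach \x in {5.7,7.3,8.7} {\fill (\x,1) circle (0.08);}
\end{tikzpicture}
\caption{The identity \eqref{braid} and the resulting weighted graph. The first box contains vertical half-twists and the second horizontal ones.}\label{pic}
\end{figure}

We read the last tangle as a surface joining the disks to its left and right (figure \ref{pic}). The part $B^{p-1}H$ is a horizontal band of weight $p-1$. The crossing $A^{-1}$ is a second band, parallel to the first, of weight $1$. The crossing $B^{-1}$ closes off a new disk at the right end of these two bands, and joins it to the next disk by a band of weight $-1$.

Apply this to the last column, and treat the other columns as in section \ref{case2}. Since $p_n-1$ is odd and $n+1$ is even, we obtain a Seifert surface for $K$, namely that of
\begin{equation}\label{necklace1}
N\bigl(\bs(p_1),\dots,\bs(p_{n-1}),\,(1,p_n-1),\,(-1)\bigr).
\end{equation}

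\section{Diagonalizing the linking forms}\label{diagonalizing}

Since $D_k=p_1\cdots p_kh_k$, removing square factors gives
\begin{equation}\label{squares}
\wt{-p_1\cdots p_kD_k}=\wt{-h_k},\qquad\wt{D_kD_{k+1}}=\wt{p_{k+1}h_kh_{k+1}}.
\end{equation}

\subsection{The case of $n$ and $p_1,\dots,p_n$ odd, revisited}

\begin{proof}[Proof of theorem \ref{main3}]
Orient all edges of the bundle in section \ref{case3} the same way. Its cycles are the chains with coefficient sum zero. By lemma \ref{flows}, the symmetrized linking form is therefore $U(p_1,\dots,p_n)$. Here $c_k=h_k$ and $c=h_n\ne0$, so lemma \ref{hyperplane} and \eqref{squares} give both assertions.
\end{proof}

\subsection{The cases with $p_n$ even, revisited}

\begin{proposition}\label{split}
Let $G=N(\bt^1,\dots,\bt^r)$ have odd weights, with all $c(\bt^i)\ne0$, and put $R=\sum_i1/c(\bt^i)$. The symmetrized linking form of $\Sigma(G)$ is the orthogonal sum of $U(\bt^1),\dots,U(\bt^r)$ and a line spanned by a vector of square $R$. Its determinant is $R\prod_i\det U(\bt^i)$.
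\end{proposition}

\begin{proof}
Orient the $i$-th bundle from $v_i$ to $v_{i+1}$, and write a chain as $(x^1,\dots,x^r)$ with $x^i$ supported on that bundle. It is a cycle exactly when $f(x^1)=\dots=f(x^r)$. The cycles for which this common value is $0$ form $\bigoplus_iU(\bt^i)$, and
$$\gamma=\bigl(u(\bt^1),\dots,u(\bt^r)\bigr)$$
is a cycle for which it is $1$. By lemma \ref{flows} and \eqref{current}, the resulting direct sum $\bigoplus_iU(\bt^i)\oplus\Q\gamma$ is orthogonal and $\wt{\gamma,\gamma}=R$.

Bases of the integer lattices in the $U(\bt^i)$, together with a loop going once around the necklace, form a basis of $H_1(G;\Z)$. The loop differs from $\gamma$ by an element of $\bigoplus_iU(\bt^i)$. Replacing it by $\gamma$ preserves the Gram determinant, which proves the last claim.
\end{proof}

\begin{proof}[Proof of theorems \ref{main1} and \ref{main2}]
Lemma \ref{hyperplane} gives the following values. For the first row, note that $c_k=-\Sign(p)\,k$.
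$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\bt & 1/c(\bt) & U(\bt)\in W(\Q) & \det U(\bt)\\ \hline
\bs(p) & -1/p & T(p) & \pm p\\
(1,p_n-1) & 1-1/p_n & \wt{p_n} & p_n\\
(-1) & -1 & 0 & 1
\end{array}$$
Apply proposition \ref{split} to the necklaces \eqref{necklace2} and \eqref{necklace1}. For both, $R=-h_n$ and the determinant is $\pm p_1\cdots p_nh_n=\pm D_n$. In category (i), using \eqref{necklace2} with $n-1$ columns likewise gives the determinant $\pm D_{n-1}$ for $P(p_1,\dots,p_{n-1})$. For the Witt classes we obtain
\begin{equation}\label{answer}
\varphi(K)=\begin{cases}
T(p_1)\oplus\dots\oplus T(p_{n-1})\oplus\wt{p_n}\oplus\wt{-h_n}&\text{in category (i)},\\
T(p_1)\oplus\dots\oplus T(p_{n-1})\oplus T(p_n)\oplus\wt{-h_n}&\text{in category (ii)}.
\end{cases}
\end{equation}
By \eqref{squares}, the second line is theorem \ref{main2}. Relation \eqref{relation} with $a=1/p_n$ and $b=-h_n$ reads
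$$\wt{p_n}\oplus\wt{-h_n}=\wt{-h_{n-1}}\oplus\wt{p_nh_{n-1}h_n}.$$
Together with \eqref{squares}, this turns the first line into theorem \ref{main1}.
\end{proof}

\begin{proof}[Proof of corollary \ref{uniform}]
In category (iii), use the first expression for $U(p_1,\dots,p_n)$ in lemma \ref{hyperplane}. The same expression for $U(\bs(p))$ gives $T(p)=\wt p\oplus p\wt{-1}$. Substituting this in \eqref{answer} settles the other two categories.
\end{proof}

\end{document}
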